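\documentclass[prb,aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact low-temperature thermodynamics of the spin-flop transition in a quantum $XYZ$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A special antiferromagnetic $XYZ$ chain undergoes a bulk spin-flop transition whose thermodynamics has been calculated numerically. Here we derive the exact scaling form of the free energy on both sides of the critical field. It gives a $T^{3/2}$ law at the transition, a bound on the thermal rounding of the magnetization jump, and a square-root singularity just above the jump. We also extend the Johnson-Bonner formula for the specific heat to every subcritical field, and show that its spinwave anomaly always disappears before the transition is reached. The derivations are rigorous and do not use integrability.
\end{abstract}

\maketitle

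The spin-flop transition of a quantum chain is a delicate test of spinwave theory. The ground state is highly degenerate at the critical field, while below that field magnons compete with domain walls. Both effects occur in the $XYZ$ chain studied by Karadamoglou and Papanicolaou,\cite{KP} which a sublattice rotation turns into an $XXZ$ ferromagnet in a staggered field,
\begin{equation}\label{ham}
W=-\sum_{x=1}^{\Lambda}\Big[T^1_xT^1_{x+1}+T^2_xT^2_{x+1}+\Delta\big(T^3_xT^3_{x+1}-\tfrac14\big)+H(-1)^xT^3_x\Big].
\end{equation}
The spin is $\frac12$, $\Lambda$ is even, $\Delta>1$ and $H\ge0$. The operator $\tau=\sum T^3_x$ is conserved, but the physical magnetization $M=\sum(-1)^xT^3_x$ is not. The one-magnon energies, their gaps and the critical field are
\begin{equation}
E^\pm_k=\Delta\pm\sqrt{\cos^2(k/2)+H^2},\qquad G_\pm=\Delta\pm\sqrt{1+H^2},\qquad H_b=\sqrt{\Delta^2-1}.
\end{equation}
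At $H_b$ every sector $\tau$ contains a state of zero energy, and the $T=0$ magnetization per site jumps from zero to $\mu_0=(\Delta-1)/2H_b$.

Wang, Zotos, Karadamoglou and Papanicolaou\cite{WZKP} computed the thermodynamics of this model by the transfer-matrix renormalization group. At $H=0$ they confirmed a low-temperature formula of Johnson and Bonner,\cite{JB} and they left open its extension to a staggered field. That formula rests on the thermodynamic Bethe Ansatz, and Bibikov\cite{Bib} has recently noted the lack of a proof. Numerical studies of the ground state\cite{AM,ZS} indicate a massless phase just above $H_b$. The closest rigorous result known to us concerns the isotropic point $\Delta=1$, $H=0$, where Napi\'orkowski and Seiringer\cite{NS} used $SU(2)$ symmetry to prove the spinwave law for the free energy.\cite{Tak} Neither that symmetry nor the Bethe Ansatz is available at the spin-flop transition.

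Our main result is the free energy per site $f(T,H)$ of the infinite chain near the transition. Put $\delta=H-H_b$ and $D=1/2\Delta$. For every $\Delta>1$, as $T\ge0$ and $\delta$ tend to zero in any manner,
\begin{equation}\label{main}
f=e(\delta)+T\int_{-\infty}^{\infty}\frac{dk}{2\pi}\ln\big(1-e^{-\omega_k/T}\big)+o\big((T+|\delta|)^{3/2}\big),
\end{equation}
where
\begin{equation}\label{disp}
\begin{aligned}
&e=0, &&\omega_k=Dk^2+|\delta|H_b/\Delta &&(\delta\le0),\\
&e=-\mu_0\delta-\frac{4\sqrt{2\Delta}}{3\pi}(\mu_0\delta)^{3/2},\quad &&\omega_k=\sqrt{Dk^2(Dk^2+4\mu_0\delta)}\quad &&(\delta\ge0).
\end{aligned}
\end{equation}
Since $f$ is concave in $H$, its scaling limits may be differentiated once wherever they are smooth. Writing $\mu=-\partial f/\partial H$ for the magnetization, we obtain in particular
\begin{gather}
f(T,H_b)\simeq-\zeta(3/2)\sqrt{\Delta/2\pi}\;T^{3/2},\\
\mu(0,H_b+\delta)=\mu_0\Big[1+\frac2\pi\sqrt{2\Delta\mu_0\delta}+o(\sqrt\delta)\Big]\qquad(\delta>0),\\
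\lim_{T\to0}\mu(T,H_b-aT^{3/2})=0,\qquad \lim_{T\to0}\mu(T,H_b+aT^{3/2})=\mu_0\qquad(a>0).
\end{gather}
Thus the jump is rounded over a field interval of width $o(T^{3/2})$. The specific heat at fixed $H<H_b$ is given later, in Eq.~(\ref{heat}).

To prove Eq.~(\ref{main}) we fix $h=\beta\delta$, with $\beta=1/T$, and localize the problem in boxes, as in Ref.~\onlinecite{NS}. The upper bound on the partition function takes four steps. We remove the entropy of the degenerate ground states, replace $M$ by a function of coarse densities, find the low-lying spectrum of a box, and sum over that spectrum. Trial states then give a matching lower bound. Below, $c$ and $K$ are positive constants that may change from line to line but do not depend on box sizes or particle numbers. Lengths of boxes and blocks are powers of two.

We regard $\eta_x=T^3_x+\frac12$ as an occupation number. Then $W=\sum w_x$, where $w_x$ annihilates the states $00$ and $11$ of the bond $(x,x+1)$ and acts on $10$, $01$ as
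\begin{equation}\label{bond}
w_x=\begin{pmatrix}r_x&-1/2\\-1/2&r_{x+1}\end{pmatrix},\qquad r_x=\tfrac12[\Delta-(-1)^xH].
\end{equation}
Throughout the proof of Eq.~(\ref{main}) we take $r_x$ and $w_x$ at $H=H_b$, so that $r_xr_{x+1}=\frac14$, and keep the term $-\delta M$ separately. Let $W_\ell$ be the sum of the $w_x$ inside the box $\{1,\dots,\ell\}$. Let $P$ be the probability measure on $n$-particle configurations with weights $\prod r_x^{-\eta_x}$, and $\nu$ the corresponding product measure at a given fugacity. Division of wave functions by $\sqrt P$ turns $W_\ell$ into $-L$ on $L^2(P)$, where
\begin{equation}
L\psi=\sum_xc_x\nabla_{x,x+1}\psi,\qquad c_x=r_x\eta_x(1-\eta_{x+1})+r_{x+1}\eta_{x+1}(1-\eta_x),
\end{equation}
and $\nabla_{xy}\psi$ is the change of $\psi$ when $\eta_x$ and $\eta_y$ are exchanged. This is the lattice gas with two inequivalent sites whose conductivity was studied by Richards.\cite{Ric}

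We shall often use the inequalities
\begin{equation}\label{gap}
\|\nabla_{xy}\psi\|^2\le K\ell\,(\psi,W_\ell\psi),\qquad
\mathrm{Var}\,\psi\le\frac K\ell\sum_{x,y}\|\nabla_{xy}\psi\|^2\le K\ell^2(\psi,W_\ell\psi).
\end{equation}
For the first, note that an exchange at distance two preserves $P$ and consists of three adjacent exchanges, each changing $P$ by a bounded factor. Any exchange is a product of distance-two exchanges, each used at most twice, and at most two adjacent ones. The Cauchy-Schwarz inequality gives the bound. The variance inequality is a theorem of Caputo.\cite{Cap} It holds for any product of Bernoulli measures with parameters in a fixed compact subset of $(0,1)$, conditioned on any particle number.

In a box of length $2\ell$, let $d$ be the difference between the particle numbers of the two halves. Then
\begin{equation}\label{dbound}
d^2\le Kn\,(1+\ell^2W_{2\ell}).
\end{equation}
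To see this, pair $x$ with $x+\ell$ and fix the occupation of each pair. On the $q\le n$ singly occupied pairs, $d=\sum\sigma^z_i$ and the exchanges act as $\sigma^x_i$. The Casimir bound $d^2+(\sum\sigma_i^x)^2\le q(q+2)$ gives $d^2\le2q[1+\sum(1-\sigma^x_i)]$, and the last sum is at most $K\ell^2W_{2\ell}$ by Eq.~(\ref{gap}).

Our first step is a doubling inequality for the largest partition function of a single sector,
\begin{equation}
z_\ell(t)=\max_n\mathrm{Tr}_n\exp(-tW_\ell+hM-h_+\mu_0\ell),\qquad h_+=\max(h,0).
\end{equation}
We claim that, with $K$ depending only on $\Delta$,
\begin{equation}\label{double}
z_{2\ell}(t+s\ell^2)\le\frac Ks\,z_\ell(t)^2\qquad(t\ge0,\ 0<s\le1).
\end{equation}
No factor of $\ell$ appears, although the particles can be shared between the halves in many ways. Reflection combined with particle-hole conjugation preserves $W_{2\ell}$ and $M$, and the empty sector is trivial, so we may assume $1\le n\le\ell$.

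Choose any matching of the left sites with the right sites. Let $B=\sum_i(1-\Pi_i)$, where the commuting projections $\Pi_i$ average with respect to $P$ over the arrangement inside the $i$th pair. Equations (\ref{gap}) and (\ref{dbound}) give $s\ell^2W_{2\ell}\ge cs(B+d^2/n)-K$. We drop the middle bond from $tW_{2\ell}$, separate $B$ by the Golden-Thompson inequality, and average over all matchings. The trace is then at most
\begin{equation}
Kz_\ell(t)^2\sum_de^{-csd^2/n}\,\|\mathbf 1_d\,\mathcal T\,\mathbf 1_d\|,
\end{equation}
where $\mathcal T$ is the average of $e^{-csB}$ and $\mathbf 1_d$ projects on a given value of $d$.

Since $\mathcal T$ is a reversible Markov kernel, the norm is at most the largest probability that it leaves $d$ unchanged. For any initial configuration, the number of doubly occupied pairs is hypergeometric, with mean and variance at most $n/4$. Hence at least $n/4$ pairs are singly occupied, except with probability at most $16/n$. These pairs change $d$ by independent two-valued increments, each of variance at least $cs$. The norm is therefore at most $K(sn)^{-1/2}$. The Gaussian sum is at most $K(n/s)^{1/2}$, and Eq.~(\ref{double}) follows.

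A first consequence is the preliminary bound
\begin{equation}\label{apriori}
\mathrm{Tr}_n\,e^{-sA}\le K(s)\quad(s>0),\qquad A\equiv\ell^2W_\ell .
\end{equation}
Indeed, set $h=0$ and suppose $z_\ell(s_0\ell^2)\le2$, as is true for $\ell=2$. Equation (\ref{double}) and the gap in Eq.~(\ref{gap}) give $z_{2\ell}(4s_0\ell^2)\le1+4Ke^{-c(3s_0-1)}$, which is at most 2 for large $s_0$. This proves the bound at $s_0$ by induction. For smaller $s$, start from the length $2^{-j}\ell$ with $4^{-j}s_0<s/2$ and apply Eq.~(\ref{double}) $j$ times with small increments of $t$.

The second step concerns the magnetization. Let $\bar M_m$ be its mean under $P$ in a block of length $m$ with $n=m/2+\tau$ particles. Summing the detailed-balance relation $r_x\langle\eta_x(1-\eta_y)\rangle=r_y\langle\eta_y(1-\eta_x)\rangle$ over odd $x$ and even $y$ gives $\Delta m\bar M_m=H_b(m^2/4-\tau^2+\langle M^2\rangle)$. Since $|M|\le m/2$, and $\mathrm{Var}\,M\le Km$ by Eq.~(\ref{gap}),
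\begin{equation}\label{mbar}
2H_b\bar M_m=\Delta m-\sqrt{m^2+4H_b^2\tau^2}+O(1).
\end{equation}
In particular,
\begin{equation}\label{mbounds}
c\min(n,m-n)-K\le\bar M_m\le\mu_0m-c\tau^2/m+K.
\end{equation}
We also need two limits as $m\to\infty$. With $\chi=1/[2(\Delta+1)]$,
\begin{equation}\label{mlimits}
\bar M_m\to nH_b/\Delta\quad(n\text{ fixed}),\qquad
\bar M_m-\mu_0m\to\mu_0(1-y^2)\quad(\tau/\sqrt{\chi m}\to y).
\end{equation}
The first holds because the particles become independent. For the second, write the exact expression in Eq.~(5) of Ref.~\onlinecite{WZKP} as
\[
\frac{\bar M_m}{\mu_0m}-1=\frac{\int_0^\pi\cos(\tau\theta)(1-\cos\theta)(\Delta+\cos\theta)^{m/2-1}d\theta}{\int_0^\pi\cos(\tau\theta)(\Delta+\cos\theta)^{m/2}d\theta},
\]
rescale $\theta$ by $\sqrt{\chi m}$, and use dominated convergence.

Now divide the box into blocks of length $m$. Let $E_m$ be the conditional expectation given their particle numbers, so that $E_mM$ is a sum of terms $\bar M_m$. A multiscale argument of the kind used by Gon\c calves and Jara\cite{GJ} gives
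\begin{equation}\label{coarse}
\pm(M-E_mM)\le K\sqrt{m/\ell}\,(1+A).
\end{equation}
Each block of length $2m$ contributes to $E_mM-E_{2m}M$ a function $g$ of zero conditional mean. By Eqs.~(\ref{mbar}) and (\ref{dbound}), $|g|\le K(1+d^2/m)\le K(1+m^2W_{2m})$. Split $\psi$ into its average over this block, at fixed particle number, and a remainder. If $\mathcal E$ is the energy of $\psi$ in the block, Eq.~(\ref{gap}) and the Cauchy-Schwarz inequality give $|(\psi,g\psi)|\le K(m\|\psi\|\mathcal E^{1/2}+m^2\mathcal E)$. The sum over blocks is at most $K\sqrt{m/\ell}\,(\psi,(1+A)\psi)$. The same estimate applies to $M-E_2M$, and summation over scales proves Eq.~(\ref{coarse}).

The third step is to find the limiting spectrum of $A$. We use a corrector, as in the hydrodynamics of nongradient lattice gases,\cite{KL} and here it can be written down exactly. Put
\[
\kappa_x=(-1)^x\eta_x\eta_{x+1},\qquad\alpha_x=\eta_{x-1}\eta_{x+1}[(-1)^xr_{x+1}-H_b\eta_x].
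\]
The current is $j_x=r_x\eta_x-r_{x+1}\eta_{x+1}+H_b\kappa_x$. From $L(\eta_x\eta_{x+1})=j_{x-1}\eta_{x+1}-\eta_xj_{x+1}$ one finds $L\kappa_x=-\Delta\kappa_x+\alpha_x-\alpha_{x+1}$. Hence, away from the ends,
\begin{equation}\label{fd}
j_x+\frac{H_b}\Delta L\kappa_x=g_x-g_{x+1},\qquad g_x=r_x\eta_x+\frac{H_b}\Delta\alpha_x .
\end{equation}
At any fugacity, the densities on odd and even sites satisfy $r_o\rho_o-r_e\rho_e=H_b\rho_o\rho_e$. This implies $\nu(\alpha_x+\alpha_{x+1})=-H_b\rho_o\rho_e$, and therefore
\begin{equation}\label{Dconst}
\nu(g_x+g_{x+1})=D(\rho_o+\rho_e).
\end{equation}
The diffusion constant is thus $D$ at every density. This is why a single stiffness appears in Eq.~(\ref{disp}), even though the ground states do not form a symmetry multiplet.

Let $\ell\to\infty$ with $1\le n\le\ell/2$, where $n$ is either fixed or tends to infinity. Choose $\nu$ to have mean particle number $n$. The usual local bounds for binomial laws show that $P\le K\nu$ on events confined to an interval of length $3\ell/4$. Suppose that the bounded functions $\xi_x$ depend on boundedly many sites within distance $o(\ell)$ of $x$ and vanish when those sites are empty, and that each site is used boundedly often. Splitting the sum in two and using Rosenthal's moment inequality under $\nu$, we find that
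\begin{equation}\label{moments}
n^{-1/2}\sum_xa_x[\xi_x-\nu(\xi_x)],\qquad|a_x|\le1,
\end{equation}
has bounded moments of all orders under $P$, and mean square at most $K\ell^{-1}\sum a_x^2$.

For $j\ge1$ put $\phi_j(u)=\sqrt2\cos\pi ju$ and $\lambda_j=D\pi^2j^2$, and define
\begin{gather}
Y_j=v^{-1/2}\Big\{\sum_{x\le\ell}\phi_j(\tfrac x\ell)\eta_x+\frac{H_b}\Delta\sum_{x<\ell}\big[\phi_j(\tfrac{x+1}\ell)-\phi_j(\tfrac x\ell)\big]\kappa_x\Big\},\label{modes}\\
\gamma_x=c_x\Big[1+\frac{H_b}\Delta(-1)^x(\eta_{x-1}-\eta_{x+2})\Big]^2 .
\end{gather}
We take $v=1$ if $n$ is fixed, and $v=\ell\nu(\gamma_x)/2D\asymp n$ otherwise. By reflection, $\nu(\gamma_x)$ is independent of $x$. At half filling the densities are $\frac12\pm\mu_0$, $\nu(c_x)=\chi$, and the bracket has mean $1/\Delta$ and variance $(\Delta-1)/\Delta^2$. In that case $v=\chi\ell$. The second sum in Eq.~(\ref{modes}) contributes $o(1)$ to $Y_j$, but matters for its dynamics. Summation by parts in Eq.~(\ref{fd}), and Taylor's formula for a polynomial $Q$, give
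\begin{gather}
\ell^2LY_j=-\lambda_jY_j+R_j+o(1),\qquad R_j=v^{-1/2}\sum_x\phi_j''(\tfrac x\ell)(g_x-D\eta_x),\\
\ell^2LQ(Y)=\sum_j\partial_jQ\;\ell^2LY_j+\tfrac12\sum_{i,j}\Gamma_{ij}\partial_i\partial_jQ+o(1),\qquad\Gamma_{ij}=v^{-1}\sum_x(\phi_i'\phi_j')(\tfrac x\ell)\gamma_x .
\end{gather}
The errors vanish in every moment. For the end terms this follows from $\phi_j'(0)=\phi_j'(1)=0$, together with either $v\to\infty$ or the vanishing probability of finding a particle near an end.

Call a sequence $R$ negligible if its moments are bounded and $\|E_mR\|\to0$ for $m\asymp\sqrt\ell$. Say that $\psi$ has bounded energy if $(\psi,(1+A)\psi)\le K$. For any $m$, Eq.~(\ref{gap}) applied in each block gives
\begin{equation}\label{local}
\|\psi-E_m\psi\|^2\le K(m/\ell)^2(\psi,A\psi).
\end{equation}
Hence $(\psi,R)\to0$ when $\psi$ has bounded energy and $R$ is negligible. The product $Q(Y)R$ is again negligible, because each $Y_j$ is within $o(1)$ of a function of the block numbers.

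The remainder $R_j$ is negligible. Indeed, replace $\phi_j''$ by its block averages and evaluate $g_x$ with periodic boundary conditions in each block. By Eq.~(\ref{moments}) the centered error has mean square $O(1/m+m^2/\ell^2)$. Its $\nu$-mean is an alternating sum that tends to zero. By Eq.~(\ref{Dconst}), each block sum now has zero mean at every fugacity, and so at every particle number. It is therefore annihilated by $E_m$.

If $n\to\infty$, Eq.~(\ref{moments}) gives $\Gamma_{ij}\to2\lambda_j\delta_{ij}$. If $n$ is fixed, the rescaled positions $u_1,\dots,u_n$ become independent and uniform. The mean of $r_x$ for a lone particle in a block is $D$, so $\Gamma_{ij}-2D\sum_a(\phi_i'\phi_j')(u_a)$ is negligible. In both cases
\begin{equation}\label{weak}
AQ(Y)-(A_\infty Q)(Y)\quad\text{is negligible},
\end{equation}
where
\begin{equation}\label{limit}
A_\infty=\sum_j\lambda_j(-\partial_j^2+Y_j\partial_j)\quad(n\to\infty),\qquad
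A_\infty=-D\sum_{a=1}^n\frac{\partial^2}{\partial u_a^2}\quad(n\text{ fixed}).
\end{equation}
In the first case, the means of Eq.~(\ref{weak}) give the Gaussian recursion for moments. The $Y_j$ thus become independent standard normal variables, and $A_\infty=\sum\lambda_ja_j^\dagger a_j$ with $Y_j=a_j+a_j^\dagger$. In the second case, $A_\infty$ describes $n$ free bosons with Neumann conditions. In both cases it has a complete set of eigenfunctions that are polynomials in the $Y_j$.

We must still show that $A$ has no other low-lying states. We claim that any sequence $\psi$ of bounded energy has a subsequence and a limit $\psi_\infty$ such that
\begin{equation}\label{compact}
\|\psi-Q(Y)\|\to\|\psi_\infty-Q\|\quad\text{for every polynomial }Q.
\end{equation}
By a diagonal argument it suffices to approximate $\psi$ by a fixed polynomial, along a subsequence, to any given accuracy. Use a fixed number $p$ of blocks, with particle numbers $N=(n_1,\dots,n_p)$. By Eq.~(\ref{local}), $F(N)=E_{\ell/p}\psi$ is within $K/p$ of $\psi$. For fixed $n$, a subsequence of $F$ converges to a step function of the $u_a$, which settles that case.

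For $n\to\infty$ put $y_b=(n_b-n/p)\sqrt{p/v}$. Equation (\ref{dbound}) for adjacent blocks bounds $\langle F^2y_b^2\rangle$, so we may restrict $y$ to a bounded window. Constants in this paragraph may depend on $p$ and on the window. By the local limit theorem, each $N$ in the window has probability of order $n^{-(p-1)/2}$. Let $N'$ result from $N$ by moving a particle from block $b$ to block $b'$. Put $\Omega_{xy}=\eta_x(1-\eta_y)/r_y$ and $\Omega=\sum_{x\in b,y\in b'}\Omega_{xy}$, and define $\Omega'$ with the blocks interchanged. Detailed balance gives
\begin{equation}
\frac{\langle\Omega'\psi\rangle_{N'}}{\langle\Omega'\rangle_{N'}}-\frac{\langle\Omega\psi\rangle_N}{\langle\Omega\rangle_N}=\frac{\langle\sum\Omega_{xy}\nabla_{xy}\psi\rangle_N}{\langle\Omega\rangle_N}.
\end{equation}
Both $\Omega$ and $\Omega'$ have mean of order $n\ell$, and relative variance $O(1/\ell)$ by Eq.~(\ref{gap}). Therefore
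\begin{equation}
|F(N')-F(N)|^2\le\frac K\ell\big(\langle\psi^2\rangle_N+\langle\psi^2\rangle_{N'}\big)+\frac K{n\ell}\sum_{x,y}\langle(\nabla_{xy}\psi)^2\rangle_N .
\end{equation}
By Eq.~(\ref{gap}) the average of the right side over the window is at most $K/n$. The lattice spacing of $y$ is of order $n^{-1/2}$, so this is a discrete $H^1$ bound. By Rellich's theorem, a subsequence of $F$ is approximated by a fixed smooth function of $y$ with compact support. By Eq.~(\ref{moments}), each $y_b$ is approximated by a finite cosine series in the $Y_j$. Polynomials are dense for a Gaussian measure, and Eq.~(\ref{compact}) follows.

Now $(\psi,A\psi)\ge2(\psi,AQ)-(Q,AQ)$ for real $\psi$. Taking the limit and then the supremum over $Q$ gives $\liminf(\psi,A\psi)\ge(\psi_\infty,A_\infty\psi_\infty)$. Truncation gives the same inequality for a function $U$ of the $p$ block numbers that is uniformly bounded below and converges locally uniformly to $U_\infty$. Equation (\ref{compact}) preserves orthonormality. By the min-max principle, the lower limit of each eigenvalue of $sA+U$ is then at least the corresponding eigenvalue of $sA_\infty+U_\infty$. Equation (\ref{apriori}) at $s/2$ bounds the $i$th term of the trace by $K/i^2$. Consequently
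\begin{equation}\label{trace}
\limsup\mathrm{Tr}_n\,e^{-sA-U}\le\mathrm{Tr}\,e^{-sA_\infty-U_\infty}.
\end{equation}

The fourth step is to evaluate these traces. We show that
\begin{equation}\label{box}
\limsup_{\ell\to\infty}\ln z_\ell(s\ell^2)\le h_+\mu_0+\sum_{j\ge1}\Phi(s\lambda_j),
\end{equation}
where, with $\omega=\sqrt{\epsilon(\epsilon+4h\mu_0)}$ in the second line,
\begin{equation}
\Phi(\epsilon)=\begin{cases}-\ln(1-e^{-\epsilon+hH_b/\Delta}),&h\le0,\\ \tfrac12(\epsilon+2h\mu_0-\omega)-\ln(1-e^{-\omega}),&h\ge0.\end{cases}
\end{equation}
Pass to a subsequence of maximizing sectors with $n\le\ell/2$. The empty sector satisfies the bound because $\Phi>0$. For $h=0$ the bound follows from Eqs.~(\ref{limit}) and (\ref{trace}). For $h\ne0$, Eq.~(\ref{coarse}) lets us replace $M$ by $E_{\ell/p}M$. This changes $s$ and the zero of energy by $O(p^{-1/2})$, and we let $p\to\infty$ after $\ell\to\infty$.

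Suppose $h<0$. For fixed $n$, Eq.~(\ref{mlimits}) gives each boson a factor $e^{hH_b/\Delta}$. Dropping this factor for bosons in the constant mode gives Eq.~(\ref{box}). For $n\to\infty$, Eqs.~(\ref{mbounds}) and (\ref{coarse}) give both $M\ge cn-K(1+A)$ and $M\ge-\varepsilon A-K(\varepsilon)$ for any $\varepsilon>0$. A convex combination yields $|h|M\ge cn-sA/2-K$, so the trace tends to zero by Eq.~(\ref{apriori}).

Suppose $h>0$. By Eq.~(\ref{mbounds}) the trace tends to zero if $\tau^2/\ell\to\infty$, so we may assume $\tau/\sqrt{\chi\ell}\to y_0$. Let $\Pi$ project $L^2(0,1)$ onto the functions that are constant on the $p$ blocks. By Eq.~(\ref{mlimits}),
\begin{equation}
U_\infty=h\mu_0\Big[y_0^2-1+\sum_{i,j\ge1}\Pi_{ij}(Y_iY_j-\delta_{ij})\Big].
\end{equation}
Since $Y_iY_j-\delta_{ij}=a_ia_j+a_i^\dagger a_j+a_j^\dagger a_i+a_i^\dagger a_j^\dagger$, the Cauchy-Schwarz inequality gives, for a bounded real symmetric $X$,
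\[
\pm\sum_{i,j}X_{ij}(Y_iY_j-\delta_{ij})\le K\Big(\sum_j\|X\phi_j\|^2/j^2\Big)^{1/2}(1+A_\infty).
\]
We may therefore replace $\Pi$ by the projection on $\phi_1,\dots,\phi_J$, with an error that vanishes as $p\to\infty$ and then $J\to\infty$. The modes now decouple. The oscillator $\epsilon a^\dagger a+h\mu_0(Y^2-1)$ has partition function $e^{\Phi(\epsilon)}$, and $\Phi(\epsilon)=O(1/\epsilon)$ at large $\epsilon$. This proves Eq.~(\ref{box}).

To return to the infinite chain, fix small $\varepsilon$ and $s_1$, and choose $\ell$ so that $(1-\varepsilon)\beta/\ell^2$ lies in $[s_1,4s_1]$. Along a subsequence it converges to some $s$. Apply Eq.~(\ref{double}) at the lengths $2^j\ell$, $j\ge0$, with increments $2^{-j-1}\varepsilon\beta$. Bonds between boxes are nonnegative, and the number of sectors grows only linearly with the length. Hence
\begin{equation}
-\beta f-h_+\mu_0\le\frac1\ell\Big[\ln z_\ell\big((1-\varepsilon)\beta\big)+\ln\frac K{\varepsilon s}\Big].
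\end{equation}
We use Eq.~(\ref{box}) and the monotonicity of $z_\ell$, and then let $s_1\to0$ and $\varepsilon\to0$. The sum over modes becomes an integral, and
\begin{equation}\label{scaling}
\limsup_{\beta\to\infty}\sqrt\beta\,(-\beta f-h_+\mu_0)\le\int_{-\infty}^\infty\frac{dk}{2\pi}\,\Phi(Dk^2).
\end{equation}

For the opposite bound we restrict $W$ to a tensor product of finite-dimensional trial spaces, one in each box, with $\beta/\ell^2\to s$. This lowers the partition function. Our trial states are annihilated by the bonds between boxes, so the restricted trace factorizes.

For $h<0$ we use smooth symmetric functions of $u_1,\dots,u_n$ with compact support in $(0,1)^n$, for finitely many $n\ge0$. Their inner products converge to Lebesgue integrals, the form of $A$ converges to $D\int|\nabla\psi|^2$, and that of $M$ to $nH_b/\Delta$. Enlarging the trial space gives the ideal Bose gas with Dirichlet conditions. The logarithm of its partition function is $\sum_j\Phi(s\lambda_j)$.

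For $h\ge0$ we represent the whole Hilbert space as $L^2(\nu)$ at half filling. Choose orthonormal smooth functions $\phi_1,\dots,\phi_J$ of compact support in $(0,1)$, with $D\int\phi_i'\phi_j'=\lambda_j'\delta_{ij}$ and $\lambda_j'$ arbitrarily close to $\lambda_j$. The trial states are polynomials in the corresponding centered fields (\ref{modes}), and do not depend on the end sites. The fields become standard normal, and $\Gamma_{ij}\to2\lambda'_j\delta_{ij}$ as before.

In matrix elements of $M-\mu_0\ell$, whose moments are of size $\sqrt\ell$, the centered corrector can be omitted because it is of size $1/\ell$. The second and third cumulants of $\eta_x$ are $\chi$ and $-2(-1)^x\mu_0\chi$. So the joint cumulant of $M$, $Y_i$ and $Y_j$ tends to $-2\mu_0\delta_{ij}$, while all other cumulants containing $M-\mu_0\ell$ once tend to zero. For every polynomial $Q$ it follows that
\begin{equation}
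\nu\big[(M-\mu_0\ell)Q(Y)\big]\to-\mu_0\sum_j\langle\partial_j^2Q\rangle=-\mu_0\sum_j\langle(Y_j^2-1)Q\rangle .
\end{equation}
We recover the oscillators found above. Increasing the degree and then $J$ again gives $\sum_j\Phi(s\lambda_j)$. Letting $s\to0$ shows that, for every $h$, the limit in Eq.~(\ref{scaling}) exists and equals the integral.

The zero-point part of that integral is $(4h\mu_0)^{3/2}/(6\pi\sqrt D)$. This establishes Eq.~(\ref{main}) at fixed $\delta/T$. Convexity in $h$ on each closed half-line, with continuity of the limit, makes the convergence uniform for bounded $h$. Finally, for $T\le T_1=\varepsilon|\delta|$, monotonicity and concavity in $T$ give $f(T_1)\le f(T)\le2f(T_1)-f(2T_1)$. The thermal term at these temperatures is $O(\varepsilon^{3/2}|\delta|^{3/2})$. Letting $\varepsilon\to0$ completes the proof of Eq.~(\ref{main}).

We now consider the specific heat at a fixed field $0\le H<H_b$, and restore the actual value of $H$ in Eq.~(\ref{bond}). On the infinite chain, the domain-wall sector $q$ is spanned by the configurations reached by finitely many hops from the step with $\eta_x=1$ for $x\le q$ and $\eta_x=0$ for $x>q$. The bottom of the spectrum of $\sum w_x$ in this sector depends only on the parity of $q$. Denote its two values by $G_1\le G_1'$, and put $G_*=\min(G_-,G_1)$. We shall prove that, for some $c>0$,
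\begin{equation}\label{sub}
-\beta f=\int_{-\pi}^\pi\frac{dk}{4\pi}\,e^{-\beta E_k^-}+\tfrac12\big(e^{-\beta G_1}+e^{-\beta G_1'}\big)+O\big(e^{-\beta(G_*+c)}\big),
\end{equation}
and that this relation may be differentiated in $\beta$ any number of times. By Laplace's method the specific heat per site is then
\begin{equation}\label{heat}
C=\bigg[(1+H^2)^{1/4}\,\frac{G_-^2e^{-G_-/T}}{(2\pi T^3)^{1/2}}+\frac{G_1^2e^{-G_1/T}+G_1'^{\,2}e^{-G_1'/T}}{2T^2}\bigg]\,[1+O(T)].
\end{equation}
At $H=0$ the known domain-wall energy\cite{ASW} is $G_1=G_1'=\frac12\sqrt{\Delta^2-1}$, and Eq.~(\ref{heat}) is the Johnson-Bonner formula. For $H>0$ it is the generalization sought in Ref.~\onlinecite{WZKP}.

The proof needs two spectral facts. Call a bond $x$ a wall if $\eta_x\ne\eta_{x+1}$, and let $\mathcal N$ count the walls. Equation (\ref{bond}) gives
\begin{equation}\label{walls}
\tfrac12G_-\mathcal N\le W\le\tfrac12G_+\mathcal N .
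\end{equation}
Moreover the hopping part $t_x$ of $w_x$ is bounded on both sides by half the indicator of a wall at $x$.

The first fact is that two or more particles in an empty background have energy at least $G_-+c$. Suppose that a normalized state has energy at most $G_-+\varepsilon$. By Eq.~(\ref{walls}), its component with $\mathcal N\ge4$ has squared norm and energy $O(\varepsilon)$. The remaining component consists of single droplets. No hop connects two such droplets, so its energy per unit squared norm is at least $\Delta-H>G_-$. The triangle inequality for $\|W^{1/2}\psi\|$ gives a contradiction for small $\varepsilon$. The same holds for holes in a full background.

The second fact is that $G_1$ is an isolated eigenvalue. In sector $q$, remove $t_{y-1}$ and $t_y$. This freezes $\eta_y$ and leaves two half-chain operators, each a compression of $W$. One half carries the domain wall and has energy at least $G_1$. The other has energy at least $G_-$ unless it contains no wall. Hence $W-t_{y-1}-t_y\ge G_1+G_-I_y$, where $I_y$ indicates that there are walls on both sides of $y$. Every configuration has a wall at some $x\le q$ and a wall at some $x\ge q$. Let $\varrho$ be the largest distance of a wall from $q$. Averaging over $q-m<y\le q+m$ gives
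\begin{equation}
\Big(1+\frac1{mG_-}\Big)W\ge G_1+\tfrac12G_-\mathbf 1(\varrho\ge m).
\end{equation}
Only finitely many configurations have $\varrho<m$. The essential spectrum therefore lies at or above $G_1+G_-/2$.

In a sector that attains it, $G_1$ is thus isolated, and it is simple by the Perron-Frobenius theorem. A hop changes $\varrho$ by at most one, and at most four hops from any configuration change it. Conjugation by $e^{a\varrho}$ therefore perturbs $W$ by an operator of norm $O(a)$, and the Combes-Thomas argument\cite{CT} shows that the eigenvector decays exponentially in $\varrho$. On the interval $[q-m,q+m]$ with frozen ends, the lowest eigenvalue is consequently $G_1+O(e^{-cm})$. All others are at least $G_1+c$, by the min-max principle.

Next we expand the partition function in powers of the hopping, as a sum over closed histories in imaginary time. Cut each history at all sites that never flip. Its weight factorizes over the resulting segments. A segment consisting of two equal neighbors has weight one, and we call every other segment a cluster. We allow complex $\beta$, with $|\mathrm{Im}\,\beta|\le1$ and $\beta'=\mathrm{Re}\,\beta$ large.

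Fix a small $\varepsilon$ and put $\theta^2=1+\varepsilon G_-$. Consider the clusters with given endpoints at distance $d$ that belong to sectors where $W\ge E$. Their total absolute weight is at most
\begin{equation}\label{cluster}
\theta^{1-d}\,\mathrm{Tr}\,e^{-\beta'(1-\varepsilon)W}\le\theta^{1-d}e^{-\beta'(1-2\varepsilon)E}\big(1+e^{-\varepsilon\beta'G_-/2}\big)^d\le K\theta^{-d/2}e^{-\beta'(1-2\varepsilon)E},
\end{equation}
where the trace is over those sectors, with frozen ends. Indeed, each interior site flips at least twice, so there are at least $d-1$ hops. We insert one factor $\theta$ per hop to extract $\theta^{1-d}$, and another to cover $|\beta|/\beta'$. By Eq.~(\ref{walls}), multiplying the hopping by $\theta^2$ leaves an operator bounded below by $(1-\varepsilon)W$. Reversed domain walls have the same energies by reflection about a site, so $E=G_*$ is admissible for all clusters.

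Translation by one site combined with particle-hole conjugation is a symmetry. If we label an endpoint by $\eta_x+x$ modulo 2, the segment weights become translation invariant. Their generating function in the length is a $2\times2$ matrix $u\sigma^x+S(u)$, where $S$ collects the clusters. By Eq.~(\ref{cluster}), $S$ is analytic and $O(e^{-\beta'(1-2\varepsilon)G_*})$ for $|u|\le\theta^{1/4}$.

The partition functions of chains with frozen ends are generated by $[1-u\sigma^x-S(u)]^{-1}$. For real $\beta$ all weights are nonnegative, so $e^{\beta f}$ is the positive $u$ at which the largest eigenvalue of $u\sigma^x+S(u)$ equals one. This eigenvalue is simple near $u=1$. By Rouch\'e's theorem the root continues analytically to complex $\beta$, and first-order perturbation theory gives
\begin{equation}\label{renew}
-\beta f=\tfrac12\sum_{a,b}S_{ab}(1)+O\big(e^{-2\beta'(1-2\varepsilon)G_*}\big).
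\end{equation}

The sum in Eq.~(\ref{renew}) is the weight, per two sites, of all clusters whose left end is occupied. Suppose first that the right end is also occupied. Clusters with two or more holes fall within the error of Eq.~(\ref{sub}) if $\varepsilon$ is small, by the first spectral fact and Eq.~(\ref{cluster}). Those with one hole give the one-magnon trace $\sum_\pm\int_{-\pi}^\pi e^{-\beta E_k^\pm}dk/2\pi$, less the histories without hops. These histories and the upper branch have energy at least $\Delta-H>G_-$, and also fall within the error.

If the right end is empty, we need the total weight of the clusters in each of the sectors $q=0,1$. A sector with lowest energy above $G_1$ falls within the error by Eq.~(\ref{cluster}). Otherwise, compare with the trace in sector $q$ on $[q-m,q+m]$, where $m=\lceil\beta'^2\rceil$. Clusters that do not fit in the interval contribute $O(\theta^{-m/3})$. Histories with several clusters contribute $O(m^2e^{-2\beta'(1-2\varepsilon)G_*})$. By the second spectral fact and the middle estimate in Eq.~(\ref{cluster}), the trace itself is $e^{-\beta G_1}+O(e^{-\beta'(G_1+c)})$. This proves Eq.~(\ref{sub}) in a complex half-strip, and Cauchy's estimates give its derivatives.

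Equation (\ref{heat}) shows that the dilute-magnon formula is asymptotically correct precisely when $G_-<G_1$. A sharp step gives $G_1\le(\Delta-H)/2$, so the anomaly is present at all subcritical fields with $\Delta+H\ge2\sqrt{1+H^2}$. Its persistence at finite field was suggested numerically in Ref.~\onlinecite{WZKP}. It cannot, however, persist up to the transition, because
\begin{equation}\label{wallbound}
G_1\ge c|\delta|^{2/3},\qquad G_-\simeq|\delta|H_b/\Delta\qquad(\delta\to0^-).
\end{equation}

To prove the first relation, note that $W$ is affine in $H$. Equation (\ref{walls}) at $H=0$ then gives $W(H)\ge c[W(H_b)+|\delta|\mathcal N]$. Cover the chain by windows of length $m\asymp|\delta|^{-1/3}$, shifted by $m/2$. Every domain-wall configuration has a window with filling between $\frac14$ and $\frac34$. In such a window $|M|\le\mathcal N\le m$, and the mean of $\mathcal N$ under $P$ is at least $cm$ by Eq.~(\ref{mbounds}). Splitting $\psi$ into its mean and a remainder and using Eq.~(\ref{gap}), we get $1\le K(m^2W_m+\mathcal N/m)$, with $W_m$ taken at $H_b$. The window therefore costs at least $c\min(m^{-2},|\delta|m)$. All other windows contribute nonnegative amounts, which proves Eq.~(\ref{wallbound}).

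In conclusion, Eqs.~(\ref{main}) and (\ref{sub}) give the low-temperature free energy of Hamiltonian (\ref{ham}) at every subcritical field and through the spin-flop transition, for every anisotropy $\Delta>1$. Some questions remain. For $H>0$ the energy $G_1$ is given by an exponentially convergent finite-chain problem, not in closed form. Equation (\ref{main}) has a sound-like dispersion above $H_b$, consistent with Refs.~\onlinecite{AM,ZS}, but it does not exclude a gap that is very small on the scale $\delta$. Nor does it determine the $T\to0$ magnetization exactly at $H_b$, which Ref.~\onlinecite{WZKP} found to be numerically consistent with the uniform average over ground states. That value depends on terms beyond order $T^{3/2}$.

\end{document}
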